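# A short proof of the rational form of the monotone Hurwitz generating series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goulden, Guay-Paquet and Novak determined the form of the generating series of monotone Hurwitz numbers in every positive genus. We give a short elementary proof of their theorem, including the degree bound and the Bernoulli constant. In the variable $w=1/(1-4x)$, the cut-and-join relation becomes a recursion for polynomials, from which string and dilaton equations follow directly. The rational form then follows from two applications of the binomial theorem. We also obtain polynomiality and the closed formulas in genus zero and one.

## 1. Introduction

A word of transpositions $(a_1\,b_1)\cdots(a_r\,b_r)$ in $\mathfrak S_d$, with $a_i<b_i$, is *monotone* if $b_1\le\dots\le b_r$. It is *transitive* if the graph on $\{1,\dots,d\}$ with edges $a_ib_i$ is connected. For $\alpha\vdash d$, the monotone Hurwitz number $\vec H_g(\alpha)$ counts transitive monotone words of length $2g-2+\ell(\alpha)+d$ whose product has cycle type $\alpha$. Put
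$$
\vec{\mathbf H}_g=\sum_{d\ge1}\frac{z^d}{d!}\sum_{\alpha\vdash d}\vec H_g(\alpha)\,p_\alpha .
$$
Let $s$ be the power series solution of $s=z(1-\gamma)^{-2}$, where
$$
\gamma=\sum_{k\ge1}\binom{2k}{k}p_ks^k,\qquad
\eta_j=\sum_{k\ge1}(2k+1)k^j\binom{2k}{k}p_ks^k,\qquad \eta=\eta_0 .
$$
Write $p_\alpha=\prod_i p_{\alpha_i}$ and $\eta_\alpha=\prod_i\eta_{\alpha_i}$. The following is Theorem 0.5 of [GGN1], published as the main result of [GGN3].

**Theorem.** *In genus one,*
$$
\vec{\mathbf H}_1=\frac1{24}\log\frac1{1-\eta}-\frac18\log\frac1{1-\gamma}
=\frac1{24}\log\left(\frac{z^2}{s^2}\frac{\partial s}{\partial z}\right).
$$
*For $g\ge2$ there are rational numbers $c_{g,\alpha}$, indexed by partitions, such that*
$$
\vec{\mathbf H}_g=-c_{g,\varnothing}+\sum_{0\le|\alpha|\le3g-3}\frac{c_{g,\alpha}\,\eta_\alpha}{(1-\eta)^{2g-2+\ell(\alpha)}},
\qquad c_{g,\varnothing}=-\frac{B_{2g}}{4g(g-1)},
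$$
*where $B_{2g}$ is a Bernoulli number.*

### Previous work

The proof of Goulden, Guay-Paquet and Novak [GGN1, GGN2, GGN3] is the only proof of the whole statement that I have found. It first verifies a formula for all genus zero numbers, using multivariate Lagrange inversion. It then transports the cut-and-join operators through an implicit change of infinitely many variables and inverts an operator built from the genus zero solution. Finally it integrates the result while tracking a filtration. Polynomiality of the numbers is deduced afterwards.

Several related results have since been proved in other ways.

- Kramer, Lewański and Shadrin [KLS] proved polynomiality in the semi-infinite wedge formalism. Bychkov, Dunin-Barkowski, Kazarian and Shadrin [BDKS] treat a large class of hypergeometric tau functions.
- Do, Dyer and Mathews [DDM] proved topological recursion, and [DKPS] gives another proof. Both take polynomiality as an input. String and dilaton equations are deduced from the general theory of topological recursion in [DDM, Proposition 19].
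- For intersection numbers and classical Hurwitz numbers, string and dilaton equations and a dimension bound yield rational forms of this kind. This is the Itzykson–Zuber ansatz [IZ], proved in [EYY] and [GJV].

A second proof could therefore be assembled from polynomiality, topological recursion and the method of [GJV].

### What is new

The contribution is the proof. Its key step is the polynomial recursion (5). The explicit factor $w(w-1)$ in this recursion gives the string equation by substitution and the dilaton equation by a short induction. Polynomiality and the degree bound are visible in the recursion itself.

We then apply the Itzykson–Zuber principle in a form that needs only the binomial theorem. The argument uses no Lagrange inversion, general genus zero formula, Fock space, topological recursion or computer algebra.

No result about monotone Hurwitz numbers is assumed. Sections 2 and 6 reprove the known cut-and-join relation and one-cycle formula, following [GGN1] and [MN]. Two classical facts about representations of $\mathfrak S_d$, stated in Section 6, are used only to evaluate $c_{g,\varnothing}$.

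## 2. Cut and join

Fix $\sigma\in\mathfrak S_d$ with cycle lengths $k_1,\dots,k_n$. Let $M_g(k_1,\dots,k_n)$ count transitive monotone words of length $2g-2+n+d$ with product $\sigma$.

Only integers $g\ge0$ occur. Indeed, each successive factor joins two cycles or cuts one, so the number of joins is $g+d-1$. The $d-1$ factors that connect two components of the graph are all joins.

The count depends only on the cycle type of $\sigma$. To see this, let $J_b=\sum_{a<b}(a\,b)$. The generating series of all monotone words is
$$
E=(1-tJ_2)^{-1}\cdots(1-tJ_d)^{-1}.
$$
Building a permutation by inserting $2,\dots,d$ in turn gives Jucys's identity
$$
E^{-1}=\sum_\sigma(-t)^{d-\#\mathrm{cycles}(\sigma)}\sigma ,
$$
so $E$ is central. Monotone words on disjoint sets have exactly one monotone interleaving. Hence $[\sigma]E$ is a sum, over partitions of $\{1,\dots,d\}$ into $\sigma$-invariant blocks, of products of transitive counts. By induction on $d$, the one-block term depends only on the cycle type.

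In particular,
$$
\frac{|\operatorname{Aut}\alpha|}{d!}\vec H_g(\alpha)=\frac{M_g(\alpha)}{\prod_i\alpha_i}.\tag{1}
$$

Define the symmetric series
$$
W_g(x_1,\dots,x_n)=\sum_{k_1,\dots,k_n\ge1}M_g(k_1,\dots,k_n)\,x_1^{k_1}\cdots x_n^{k_n},
$$
with $W_{-1}=0$. Let $S=\{1,\dots,n\}$ with $n\ge0$, and write $x_I=(x_i)_{i\in I}$ and $D_j=x_j\partial_{x_j}$. Then
$$
\begin{aligned}
W_g(x,x_S)={}&\mathbf 1_{g=n=0}\,x+\sum_{j\in S}D_j\frac{x\,\big(W_g(x,x_{S\setminus j})-W_g(x_S)\big)}{x-x_j}\\
&+W_{g-1}(x,x,x_S)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}W_{g_1}(x,x_I)\,W_{g_2}(x,x_J).
\end{aligned}\tag{2}
$$

To prove (2), take $\sigma$ with cycle lengths $k,k_1,\dots,k_n$, where $d$ lies in the first cycle. The empty word gives the term $x$. Any other transitive monotone word ends with some $(a\,d)$. Deleting this factor leaves a monotone word with product $\sigma(a\,d)$. Conversely, appending $(a\,d)$ always preserves monotonicity. There are two cases.

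- If $a$ is one of the $k_j$ points of the $j$th other cycle, the two cycles merge. The shorter word is still transitive, since $a$ and $d$ lie in one cycle of its product. The contribution is $k_jM_g(k+k_j,k_{S\setminus j})$, which gives the $j$th term of the first sum.
- If $a$ lies in the cycle of $d$, that cycle splits. Each ordered pair of positive lengths with sum $k$ arises once. The shorter word is either transitive of genus $g-1$, or has two components, containing $a$ and $d$ respectively, whose genera sum to $g$. This gives the second line.

## 3. The polynomial recursion

Put $D=x\partial_x$ and
$$
u=(1-4x)^{-1/2},\qquad w=u^2,\qquad
\xi=Du=\tfrac12u(w-1)=\sum_{k\ge1}k\binom{2k}{k}x^k .
$$
Let $L=1+2w\partial_w$, so that $Lw^m=(2m+1)w^m$. A subscript $j$ means that $x$ is replaced by $x_j$. We have
$$
D=\xi\,\partial_u,\qquad D(uh)=\xi\,Lh,\qquad \frac{x}{x-x_j}=\frac{(w-1)w_j}{w-w_j}.\tag{3}
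$$
Define $f_g$, initially as a power series in the $w_i-1$, by
$$
W_g(x_1,\dots,x_n)=\xi_1\cdots\xi_n\,f_g(w_1,\dots,w_n).
$$
We write $f_{g,n}$ to display the number of arguments. Its *weight* is $2g-2+n$, and it is *stable* if its weight is positive.

**Lemma 1.** *We have $f_{0,3}=1$ and $f_{1,1}=(w-1)/8$. For $n\ge0$ and $2g-2+n>0$,*
$$
\boxed{\begin{aligned}
f_g(w,w_S)={}&\sum_{j\in S}L_j\,\frac{w(w-1)f_g(w,w_{S\setminus j})-w_j(w_j-1)f_g(w_S)}{w-w_j}\\
&+\frac{w(w-1)}2\Big(f_{g-1}(w,w,w_S)+\sideset{}{'}\sum f_{g_1}(w,w_I)f_{g_2}(w,w_J)\Big),
\end{aligned}}\tag{5}
$$
*where $\sum'$ runs over $g_1+g_2=g$ and $I\sqcup J=S$ with both factors stable.*

*Proof.* For $g=n=0$, equation (2) reads $W_0=x+W_0^2$, so $1-2W_0(x)=1/u$. In every other case, move the two products containing $W_0(x)$ to the left of (2). The left side becomes
$$
W_g(x,x_S)/u=\tfrac12(w-1)\,\xi_1\cdots\xi_n\,f_g(w,w_S).
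$$
For $(g,n)=(0,1)$ we get, by (3),
$$
2W_0(x,x_j)=D_j\frac{x\,(u/u_j-1)}{x-x_j}=D_j\frac{(w-1)u_j}{u+u_j}=\frac{2\xi\xi_j}{(u+u_j)^2}.\tag{4}
$$
For $(g,n)=(1,0)$ we get $W_1(x)=uW_0(x,x)=\xi(w-1)/8$.

For $(g,n)=(0,2)$, put $a=u_1$ and $b=u_2$. Substituting the third expression in (4) into (2) gives
$$
f_{0,3}=\partial_a\partial_b\left[A(a,b)+A(b,a)+\frac{ab\,(u^2-1)}{(u+a)(u+b)}\right],
$$
where
$$
A(a,b)=\frac{a^2b}{u^2-a^2}\left(\frac{u^2-1}{u+b}-\frac{a^2-1}{a+b}\right)
=\frac a{a+b}\cdot\frac{ab\,(ua+ub+ab+1)}{(u+a)(u+b)} .
$$
The square bracket equals $ab$, so $f_{0,3}=1$.

Now let $2g-2+n>0$. Add the products $2W_0(x,x_j)W_g(x,x_{S\setminus j})$ to the $j$th term of the first sum in (2). By (4) and (3), the result is
$$
D_j\left[\frac{x}{x-x_j}\Big(\frac u{u_j}W_g(x,x_{S\setminus j})-W_g(x_S)\Big)\right]
=(w-1)\,\xi_jL_j\frac{uW_g(x,x_{S\setminus j})-u_jW_g(x_S)}{w-w_j}.
$$
The remaining products are exactly those with two stable factors. Divide by $\frac12(w-1)\xi_1\cdots\xi_n$ and use $u\xi=w(w-1)/2$ to obtain (5). ∎

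## 4. Polynomiality, string and dilaton

For $\mathbf k=(k_1,\dots,k_n)$, write $|\mathbf k|=\sum_i k_i$.

**Proposition 2.** *For $n\ge1$ and $2g-2+n>0$, there is a symmetric polynomial $P_{g,n}$ over $\mathbb Q$, of degree at most $3g-3+n$, such that*
$$
M_g(\mathbf k)=P_{g,n}(\mathbf k)\prod_{i=1}^nk_i\binom{2k_i}{k_i}.
$$
*These polynomials satisfy the string and dilaton equations*
$$
P_{g,n+1}(\mathbf k,-\tfrac12)=2|\mathbf k|\,P_{g,n}(\mathbf k),\tag{6}
$$
$$
P_{g,n+1}(\mathbf k,0)-P_{g,n+1}(\mathbf k,-\tfrac12)=(2g-2+n)\,P_{g,n}(\mathbf k).\tag{7}
$$
*Moreover, $P_{0,3}=1$, $P_{1,1}(k)=(k-1)/12$, and $P_{g,1}(-\frac12)=0$ for $g\ge2$.*

*Proof.* **Polynomiality.** Each term on the right of (5) has total weight one less than the left side. Divided differences of polynomials are polynomials. By induction on the weight, each stable $f_{g,n}$ is a polynomial of degree at most $3g-3+n$.

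For $P\in\mathbb Q[k]$, define $\widehat P$ by
$$
\sum_{k\ge1}k\binom{2k}kP(k)x^k=\xi\,\widehat P(w).
$$
Clearly $\widehat1=1$. Applying $2D$ and using (3) gives
$$
\widehat{2kP}=L\big((w-1)\widehat P\,\big).\tag{8}
$$
Thus $P\mapsto\widehat P$ is a degree-preserving linear bijection $\mathbb Q[k]\to\mathbb Q[w]$. Applying its inverse in each variable of $f_{g,n}$ gives $P_{g,n}$. The values of $P_{0,3}$ and $P_{1,1}$ follow from Lemma 1 and $\widehat{2k}=3w-1$.

We also have
$$
P(-\tfrac12)=\widehat P(0),\qquad P(0)=(L^{-1}\widehat P\,)(1).\tag{9}
$$
Both identities hold for $P=1$. By (8), replacing $P$ by $2kP$ negates both sides of the first and makes both sides of the second zero. Hence they hold for all $P$.

**String.** Setting $w=0$ in (5) gives
$$
f_g(0,w_S)=\sum_{j\in S}L_j\big((w_j-1)f_g(w_S)\big).
$$
By (8) and (9), this is (6). For $n=0$ and $g\ge2$, it says that $P_{g,1}(-\frac12)=0$.

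**Dilaton.** Define a linear form $\Delta$ on $\mathbb Q[w]$ by $\Delta(Lh)=h(1)-h(0)$. By (9), $\Delta\widehat P=P(0)-P(-\frac12)$. So it suffices to prove the following.

> Applying $\Delta$ to one argument of a stable $f_{g,n+1}$, with $n\ge1$, gives $f_{g,n}$ multiplied by its weight $\chi=2g-2+n$.

We use induction on $\chi$. For $\chi=0$, the claim is that $\Delta$ kills $f_{0,3}=1$, which is true. For $\chi\ge1$, apply $\Delta$ to (5) in the variable $w_n$, and put $\phi=f_g(w,w_{S\setminus n})$. By the definition of $\Delta$, the term $j=n$ gives
$$
w\phi-(w-1)\phi=\phi .
$$

In every other term, the induction hypothesis applies to the factor containing $w_n$. Terms in which this factor is $f_{0,3}$ vanish, and for $\chi=1$ there are no others. For $\chi\ge2$, the surviving terms give the terms of (5) for $\phi$, each multiplied by its total weight $\chi-1$. Here each product arises twice, with $w_n$ in either factor, and the two weights add. The total is $\phi+(\chi-1)\phi=\chi\phi$. ∎

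## 5. The rational form

Fix $g\ge1$ and let $\Lambda=\mathbb Q[p_1,p_2,\dots][[z]]$. For linear maps $\nu_i:\mathbb Q[k]\to\Lambda$, let $\langle\nu_1\cdots\nu_n\rangle$ be the result of applying $\nu_i$ to the $i$th variable of $P_{g,n}$, for every $i$. This bracket is symmetric and multilinear. If $\nu$ takes values in $z\Lambda$, put
$$
F(\nu)=\sum_{n\ge1}\frac{\langle\nu^n\rangle}{n!}.
$$
All sums below converge $z$-adically. We use the linear maps
$$
\varepsilon(P)=P(-\tfrac12),\qquad \delta(P)=P(0)-P(-\tfrac12),\qquad
\mu_y(P)=\sum_{k\ge1}\binom{2k}kp_ky^kP(k),
$$
where $y\in z\Lambda$. By (1) and Proposition 2, $\vec{\mathbf H}_g=F(\mu_z)$.

**First binomial sum.** Iterating (6) gives, for $n\ge1$,
$$
P_{g,n+m}(\mathbf k,-\tfrac12,\dots,-\tfrac12)=m!\binom{2|\mathbf k|}{m}P_{g,n}(\mathbf k).
$$
In particular, $\langle\varepsilon^m\rangle=(-1)^{m-1}(m-1)!\,\langle\varepsilon\rangle$. Now expand
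$$
F(\mu_s-\gamma\varepsilon)=\sum_{n+m\ge1}\frac{(-\gamma)^m}{n!\,m!}\langle\mu_s^n\varepsilon^m\rangle .
$$
For $n\ge1$, summing over $m$ replaces $s^{|\mathbf k|}$ by $s^{|\mathbf k|}(1-\gamma)^{2|\mathbf k|}=z^{|\mathbf k|}$. The terms with $n=0$ sum to a logarithm. Therefore
$$
F(\mu_s-\gamma\varepsilon)=\vec{\mathbf H}_g+\langle\varepsilon\rangle\log(1-\gamma).\tag{10}
$$

**Second binomial sum.** Put $\rho=\mu_s-\gamma\varepsilon-\eta\delta$, so that the left side of (10) is $F(\rho+\eta\delta)$. Write $a^{\overline m}=a(a+1)\cdots(a+m-1)$. Iterating (7) gives
$$
\langle\rho^n\delta^m\rangle=(2g-2+n)^{\overline m}\langle\rho^n\rangle\quad(n\ge1),\qquad
\langle\delta^m\rangle=(2g-1)^{\overline{m-1}}\langle\delta\rangle\quad(m\ge1).
$$
Expand $F(\rho+\eta\delta)$, sum over $m$, and compare with (10):
$$
\vec{\mathbf H}_g=\langle\varepsilon\rangle\log\frac1{1-\gamma}
+\langle\delta\rangle\int_0^\eta\frac{dt}{(1-t)^{2g-1}}
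+\sum_{n\ge1}\frac{\langle\rho^n\rangle}{n!\,(1-\eta)^{2g-2+n}}.\tag{11}
$$

**The last sum is finite.** The polynomials $1$ and $(2k+1)k^j$, for $j\ge0$, form a basis of $\mathbb Q[k]$ with one element of each degree. By the definitions of $\gamma$ and $\eta_j$,
$$
\rho(1)=0,\qquad\rho(2k+1)=0,\qquad\rho\big((2k+1)k^j\big)=\eta_j\quad(j\ge1).
$$
Expand $P_{g,n}$ in products of these basis elements, and let $C_g(j_1,\dots,j_n)$ be the coefficient of $\prod_i(2k_i+1)k_i^{j_i}$. Then
$$
\langle\rho^n\rangle=\sum_{j_1,\dots,j_n\ge1}C_g(j_1,\dots,j_n)\,\eta_{j_1}\cdots\eta_{j_n}.
$$
For a nonzero coefficient, the degree bound gives $\sum_i(j_i+1)\le3g-3+n$, that is, $\sum_i j_i\le3g-3$.

**Genus one.** The last sum in (11) vanishes. From $P_{1,1}=(k-1)/12$ we get $\langle\varepsilon\rangle=-\frac18$ and $\langle\delta\rangle=\frac1{24}$, which gives the first formula for $\vec{\mathbf H}_1$. The second follows because $z=s(1-\gamma)^2$ and $2s\,\partial_s\gamma=\eta-\gamma$ give $\partial z/\partial s=(1-\gamma)(1-\eta)$.

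**Genus at least two.** Here $\langle\varepsilon\rangle=0$, so (11) is the asserted rational form, with
$$
c_{g,\varnothing}=\frac{P_{g,1}(0)}{2g-2},\qquad
c_{g,\alpha}=\frac{C_g(\alpha)}{|\operatorname{Aut}\alpha|}\quad(\alpha\ne\varnothing).\tag{12}
$$

## 6. The constant

It remains to show that $P_{g,1}(0)=-B_{2g}/(2g)$. We use two classical facts.

- A symmetric polynomial in $J_1=0,J_2,\dots,J_k$ acts on the irreducible representation of $\mathfrak S_k$ indexed by $\lambda$ as its value on the contents of $\lambda$ [J].
- The character of $\lambda$ on a $k$-cycle vanishes unless $\lambda$ is a hook $(k-j,1^j)$. For this hook the character is $(-1)^j$ and the dimension is $\binom{k-1}j$ [S, Chapter 7].

Put $R_m(b)=\prod_{i=0}^{m-1}(1-(b-i)t)^{-1}$. By the first fact, $E$ acts on the hook $(k-j,1^j)$ as $R_k(k-1-j)$. Every word whose product is a $k$-cycle is transitive, so Fourier inversion on $\mathfrak S_k$ gives
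$$
\begin{aligned}
\sum_{g\ge0}M_g(k)\,t^{2g+k-1}
&=\frac1{k!}\sum_{j=0}^{k-1}(-1)^j\binom{k-1}jR_k(k-1-j)\\
&=\frac{(2k-2)!}{k!\,(k-1)!}\,t^{k-1}R_{2k-1}(k-1).
\end{aligned}
$$
The second equality is $k-1$ applications of $R_m(b)-R_m(b-1)=mt\,R_{m+1}(b)$.

Since $R_{2k-1}(k-1)=\prod_{i=1}^{k-1}(1-i^2t^2)^{-1}$, we obtain, for $g\ge1$,
$$
2k(2k-1)P_{g,1}(k)=[t^{2g}]\exp\left(\sum_{m\ge1}\frac{t^{2m}}m\sum_{i=0}^{k-1}i^{2m}\right).
$$
By Faulhaber's formula, the inner sum is a polynomial in $k$ of the form $B_{2m}k+O(k^2)$. Both sides are therefore polynomials in $k$, and comparing coefficients of $k$ gives $-2P_{g,1}(0)=B_{2g}/g$. With (12), this completes the proof of the Theorem. ∎

**Example.** Two uses of (5) give $f_{2,1}=w(w-1)(105w^2-98w+9)/128$. Equivalently,
$$
720\,P_{2,1}(k)=(2k+1)(5k^3-6k^2-5k+6).
$$
By (12), $720\,c_{2,\alpha}=5,-6,-5,3$ for $\alpha=(3),(2),(1),\varnothing$, in agreement with the appendix of [GGN1].

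## 7. The closed formulas

By (1), Proposition 2 contains the polynomiality theorem [GGN1, Theorem 0.6]. It also gives the two closed formulas [GGN1, Theorems 0.3 and 0.4].

**Corollary 3.** *Let $\alpha=(k_1,\dots,k_n)\vdash d$ and $\beta_i=2k_i+1$. For $g=0,1$,*
$$
\frac{|\operatorname{Aut}\alpha|}{d!}\vec H_g(\alpha)=Q_{g,n}\prod_i\binom{2k_i}{k_i},
$$
*where $Q_{0,1}=\frac1{2d(2d-1)}$, $Q_{0,2}=\frac1{2d}$, $Q_{0,n}=(2d+1)^{\overline{n-3}}$ for $n\ge3$, and*
$$
24\,Q_{1,n}=(2d+1)^{\overline n}-3(2d+1)^{\overline{n-1}}-\sum_{j=2}^n(j-2)!\,(2d+1)^{\overline{n-j}}e_j(\beta).
$$
*Here $e_j$ is the $j$th elementary symmetric polynomial.*

*Proof.* The case $(0,1)$ is the expansion of $W_0(x)=(1-\sqrt{1-4x})/2$. The case $(0,2)$ follows from (4), which gives, with $a=u_1$ and $b=u_2$,
$$
2(D_1+D_2)W_0(x_1,x_2)=\xi_1\xi_2\left(\partial_a\frac{a^3-a}{(a+b)^2}+\partial_b\frac{b^3-b}{(a+b)^2}\right)=\xi_1\xi_2 .
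$$

In the stable cases we prove $P_{g,n}=Q_{g,n}$ by induction on $n$, starting from $P_{0,3}$ and $P_{1,1}$. The polynomials $Q_{g,n}$ satisfy (6) term by term, because $(2d)^{\overline{m+1}}=2d\,(2d+1)^{\overline m}$. So in the inductive step, $P_{g,n}-Q_{g,n}$ vanishes at $\beta_n=0$. By symmetry it is divisible by $\beta_1\cdots\beta_n$.

For $g=0$ the difference has degree less than $n$, so it is zero.

For $g=1$ it has degree at most $n$, so it suffices to compare the coefficients of $\beta_1\cdots\beta_n$. Since $\delta(1)=0$ and $\delta(2k+1)=1$, this coefficient in $24P_{1,n}$ is $24\langle\delta^n\rangle=(n-1)!$. In $24Q_{1,n}$ it is
$$
n!-\sum_{j=2}^n\frac{n!}{j(j-1)}=(n-1)!\,.\qquad∎
$$
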